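\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Claim}{Claim}
\newcommand{\sm}{\setminus}
\newcommand{\Cb}{\overleftarrow{C}}
\newcommand{\via}[1]{\xrightarrow{\,#1\,}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{The exact degree sum threshold for Hamiltonicity in terms of the order, the connectivity and the independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiba, Furuya, Ozeki, Tsugaki and Yamashita proved that a $k$-connected graph of order $n$, connectivity $\kappa$ and independence number $\alpha$ is Hamiltonian if $\sigma_{k+1}\ge n+\kappa+(k-2)(\alpha-1)$. Their extremal graphs have $\alpha>n/3$. We determine the best possible $\sigma_{k+1}$ condition for all values of $n$, $\kappa$, $\alpha$ and $k\le\kappa$. The main step is to show that a connected graph is Hamiltonian if $\sigma_{l+1}>n-\alpha+\kappa+l(l-1)$ for all $l\ge\kappa$. This lowers the bound in a theorem of Ota by $\alpha-\kappa-1$. For $1$-tough graphs the term $\kappa$ can be deleted. All results are proved for cycles through a prescribed set of vertices.
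\end{abstract}

\section{Introduction}

\subsection{Degree sum conditions for Hamiltonicity and cyclability}

All graphs in this paper are finite and simple. Let $G$ be a graph of order $n$, and let $X\subseteq V(G)$ be a set that is not a clique. The set $X$ is \textit{cyclable} if some cycle of $G$ contains it. Let $\alpha(X)$ be the largest size of an independent subset of $X$, and let $\kappa(X)$ be the smallest size of a set $S$ such that at least two components of $G-S$ meet $X$. Put
$$\sigma_l(X)=\min\Big\{\sum_{x\in Y}d_G(x): Y\subseteq X \text{ is independent and } |Y|=l\Big\},$$
with $\sigma_l(X)=+\infty$ if $l>\alpha(X)$. We abbreviate these numbers to $\alpha$, $\kappa$ and $\sigma_l$. When no set is mentioned, $X=V(G)$. Then $\alpha$ and $\kappa$ are the independence number and the connectivity, $\sigma_1$ is the minimum degree, and cyclability is Hamiltonicity.

The following sufficient conditions are known.

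\begin{thm}\label{known}
A connected graph of order $n\ge3$ is Hamiltonian under each of the following assumptions.
\begin{enumerate}[{\upshape (i)}]
\item {\upshape (Ore \cite{Ore})} $\sigma_2\ge n$.
\item {\upshape (Chv\'atal and Erd\H{o}s \cite{CE})} $\alpha\le\kappa$.
\item {\upshape (Ota \cite{Ota})} $\kappa\ge2$ and $\sigma_{l+1}\ge n+l(l-1)$ for all $l\ge\kappa$.
\item {\upshape (Li \cite{Li})} $\sigma_{k+1}\ge n+(k-1)(\alpha-1)$ for some $k$ with $1\le k\le\kappa$.
\item {\upshape (Chiba, Furuya, Ozeki, Tsugaki and Yamashita \cite{CFOTY})} $\sigma_{k+1}\ge n+\kappa+(k-2)(\alpha-1)$ for some $k$ with $1\le k\le\kappa$.
\end{enumerate}
\end{thm}

Statement (v) was conjectured by Ozeki and Yamashita \cite{OY}. Its cases $k=1,2,3$ are due to Fraisse and Jung \cite{FJ}, to Bauer, Broersma, Veldman and Li \cite{BBVL}, and to Ozeki and Yamashita \cite{OY}. Statement (iii) and the case $k=3$ of (v) were proved for an arbitrary set $X$. Cheng and Zhang \cite{CZ} recently gave a version of (iii) for paths with prescribed ends.

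The graphs that show the sharpness of (v) in \cite{CFOTY} satisfy $(n+\kappa)/3\le\alpha-1\le(n-1)/2$. We find the sharp condition for all values of the parameters. We always have $\alpha\le n-\kappa$, and in view of (ii) we may assume that $\kappa<\alpha$. Throughout the paper we write
$$m=n-\alpha+\kappa,\qquad g_k(l)=\sum_{i=0}^{k}\left\lfloor\frac{m+l(l-1)+i}{l+1}\right\rfloor,$$
and
$$f_k=\begin{cases}
\max\{g_k(\kappa),\,g_k(\alpha-1)\}&\text{if }3\alpha\le n+\kappa+2,\\
m+(k-1)\min\{\alpha-1,\,n-\alpha\}&\text{if }3\alpha>n+\kappa+2\text{ and }k\ge1,\\
\lfloor m/2\rfloor&\text{if }3\alpha>n+\kappa+2\text{ and }k=0.
\end{cases}$$

\begin{thm}\label{main}
Let $n,\kappa,\alpha,k$ be integers with $1\le\kappa<\alpha\le n-\kappa$ and $0\le k\le\kappa$.
\begin{enumerate}[{\upshape (i)}]
\item Let $G$ be a graph of order $n$, and let $X\subseteq V(G)$ satisfy $\kappa(X)=\kappa$ and $\alpha(X)=\alpha$. If $\sigma_{k+1}(X)>f_k$, then $X$ is cyclable.
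\item Some non-Hamiltonian graph of order $n$, connectivity $\kappa$ and independence number $\alpha$ satisfies $\sigma_{k+1}=f_k$.
\end{enumerate}
\end{thm}

We derive Theorem \ref{main} from the following improvement of Ota's theorem.

\begin{thm}\label{otatype}
Let $G$ be a graph of order $n$, and let $X\subseteq V(G)$ be a set which is not a clique and has $\kappa\ge1$. If
$$\sigma_{l+1}>n-\alpha+\kappa+l(l-1)\quad\text{for all } l\ge\kappa,$$
then $X$ is cyclable.
\end{thm}

Call $X$ \textit{tough} if, for every $U\subseteq V(G)$, at most $\max\{1,|U|\}$ components of $G-U$ meet $X$. Every cyclable set is tough, and $V(G)$ is tough exactly when $G$ is $1$-tough. Most of our work goes into the next theorem.

\begin{thm}\label{tough}
Let $G$ be a graph of order $n$, and let $X\subseteq V(G)$ be a tough set which is not a clique. If
$$\sigma_{l+1}>n-\alpha+l(l-1)\quad\text{for all } l\ge\kappa,$$
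then $X$ is cyclable.
\end{thm}

The only result we use without proof is Menger's theorem.

\subsection{Best possibility of the theorems}\label{best}

Here we prove Theorem \ref{main} (ii), using a variant of the graphs in \cite{CFOTY}. We write $+$ for the join of two graphs. Let $\kappa\le s\le\alpha-1$, and let $d_0\le d_1\le\dots\le d_s$ be integers with
$$d_0\ge\kappa,\qquad d_1\ge s,\qquad d_0+\dots+d_s=m+s(s-1).$$
Take disjoint graphs $U=K_s$, $G_0=K_{d_0-\kappa+1}$, $G_i=K_{d_i-s+1}$ for $1\le i<s$, and $G_s=K_{d_s-s}+\overline{K}_{\alpha-s}$. Join $G_0$ to $\kappa$ fixed vertices of $U$, and join $G_1,\dots,G_s$ to all of $U$.

The resulting graph has order $n$ and independence number $\alpha$. The $\kappa$ fixed vertices are adjacent to all other vertices and form a cut set, so the connectivity is $\kappa$. Deleting $U$ leaves more than $s$ components, so the graph is not Hamiltonian. For $i<s$, the vertices of the clique $G_i$ have degree $d_i$. All other vertices have degree at least $d_s$, with equality in $\overline{K}_{\alpha-s}$. Hence
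$$\sigma_{k+1}=d_0+\dots+d_k\quad\text{for }0\le k\le s.$$

If $2s\le m$, we may take $d_i=\lfloor(m+s(s-1)+i)/(s+1)\rfloor\ge s$, and then $\sigma_{k+1}=g_k(s)$. Note that $m\ge2\kappa$, and that $3\alpha\le n+\kappa+2$ is equivalent to $m\ge2(\alpha-1)$. So the choices $s=\kappa$ and $s=\alpha-1$ settle the first case in the definition of $f_k$. The choice $s=\lfloor m/2\rfloor$ settles the third. In the second case take $s=\min\{\alpha-1,n-\alpha\}$, $d_0=m-s$ and $d_1=\dots=d_s=s$. This proves Theorem \ref{main} (ii).

When $s=\alpha-1$, the last graph satisfies $\sigma_{l+1}\ge m+l(l-1)$ for all $l\ge\kappa$. So the inequality in Theorem \ref{otatype} has to be strict. The same is true of Theorem \ref{tough}. Let $N$ be a triangle with a pendant edge at each vertex, and let $t\ge2$. The well-known graph $K_t+(\overline{K}_{t-1}\cup N)$ is $1$-tough and non-Hamiltonian. It has $n=2t+5$, $\kappa=t$, $\alpha=t+2$, and
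$$\sigma_{t+1}=t^2+t+2\ge n-\alpha+t(t-1),\qquad \sigma_{t+2}=t^2+2t+3=n-\alpha+(t+1)t.$$

\subsection{Comparing the theorems to other results}

Theorem \ref{known} (v) says that a non-Hamiltonian graph has $\sigma_{k+1}\le m+(k-1)(\alpha-1)$. If $k\le l$ and $2l\le m$, then
$$g_k(l)=(k+1)l+\sum_{i=0}^k\left\lfloor\frac{m-2l+i}{l+1}\right\rfloor\le m+(k-1)l,$$
and the inequality is strict if $k<l$ and $2l<m$. Hence Theorem \ref{main} implies Theorem \ref{known} (v) and extends it to every set $X$. It gives a strictly smaller bound whenever $3\alpha<n+\kappa+2$, $\kappa\ge2$ and $1\le k\le\alpha-2$.

Theorem \ref{otatype} lowers each bound in Ota's theorem by $\alpha-\kappa-1$. For example, let $n=1000$, $\alpha=100$ and $\kappa=k=3$. Theorem \ref{known} (v) requires $\sigma_4\ge1102$, and Ota's theorem requires $\sigma_4\ge1006$. The exact condition is $\sigma_4\ge910$.

The case $k=0$ of Theorem \ref{main} is the exact minimum degree condition. For $3\alpha\le n+\kappa+2$ it reads
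$$\sigma_1>\max\Big\{\frac{n-\alpha+\kappa^2}{\kappa+1},\ \alpha-4+\frac{n+\kappa+2}{\alpha}\Big\}.$$

Bigalke and Jung \cite{BJ} proved that a $1$-tough graph with $n\ge3$ and $\sigma_1\ge\max\{n/3,\alpha-1\}$ is Hamiltonian. Theorem \ref{tough} contains this result, since such a graph has $\sigma_{l+1}\ge n+l(l-2)$ for $2\le l\le\alpha-1$.

Our proof uses several earlier ideas. The sets $K_i$ below take the place of the first non-insertible vertices of Ainouche \cite{Ainouche} and of \cite{CFOTY}. We start from a largest possible fan, as is done in the proof of the path version of Ota's theorem in \cite{CZ}. The exchanges in Claim \ref{twin} are of the kind used in Woodall's hopping lemma \cite{Woodall}. The main additional point is to work with sets that have few neighbors instead of single vertices. This lets us compare degrees with a maximum independent set.

\section{Notation and lemmas}\label{lemmas}

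From now on, $X$ is not a clique and $\kappa\ge1$. We identify subgraphs with their vertex sets, and we call a set \textit{connected} if it induces a connected subgraph. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ that have a neighbor in $A$. Two sets are \textit{remote} if they are disjoint and no edge joins them.

Fix an independent set $I\subseteq X$ of size $\alpha$, and put
$$J=V(G)\sm I,\qquad \|A\|=|A\cap J|.$$
Thus $|J|=n-\alpha$. If $K$ meets $X$, let $\delta(K)=\min\{d_G(x):x\in K\cap X\}$. If $K_0,\dots,K_l$ are pairwise remote and each meets $X$, then $\sigma_{l+1}\le\sum_i\delta(K_i)$.

A set $K$ is \textit{flexible} if, for all $y\in K$ and all distinct $v,v'\in N(K)$, some $v$--$v'$ path with interior in $K$ contains $y$ or contains all of $K\cap X$.

\begin{lem}\label{degree}
Suppose that $K$ meets $X$ and $|N(K)|\le s$.
\begin{enumerate}[{\upshape (i)}]
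\item $\delta(K)\le|K|+s-1$.
\item $\delta(K)\le\|K\|+s$, and equality implies $N(K)\subseteq J$.
\item If equality holds in {\upshape (i)} or {\upshape (ii)}, then $|N(K)|=s$ and $K$ is flexible.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear. In the case of equality, $|N(K)|=s$ and each vertex of $K\cap X$ is adjacent to all other vertices of $K\cup N(K)$, so $K$ is flexible.

If $K\subseteq J$, then (i) gives (ii) with strict inequality. Otherwise each $x\in K\cap I$ has $d_G(x)\le\|K\|+\|N(K)\|$, which proves (ii). In the case of equality, $N(K)$ consists of $s$ vertices of $J$, and each vertex of $K\cap I$ is adjacent to all of $(K\cap J)\cup N(K)$. If $|K\cap I|=1$, then equality also holds in (i). If $x,x'\in K\cap I$ are distinct, use the path $vyv'$ for $y\in I$ and the path $vxyx'v'$ for $y\in J$.
\end{proof}

\begin{lem}\label{count}
Let $K_0,\dots,K_l$ be pairwise remote sets, each meeting $X$. Then $\sigma_{l+1}\le|J|+l(l-1)$ in each of the following cases.
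\begin{enumerate}[{\upshape (i)}]
\item $\delta(K_i)\le\|K_i\|+l-1$ for all $i$, and some $y\in I$ lies in $K_i\cup N(K_i)$ for at most one $i$.
\item $|N(K_i)|\le l-1$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that $\{y\},K_1,\dots,K_l$ are pairwise remote. Then $d_G(y)\le|J|-\sum_{i\ge1}\|K_i\|$. Add the bounds for $\delta(K_1),\dots,\delta(K_l)$.

(ii) If some $K_i$ meets $I$, then (i) applies by Lemma \ref{degree} (ii). Otherwise Lemma \ref{degree} (i) gives $\sum_i\delta(K_i)\le|J|+(l+1)(l-2)$.
\end{proof}

Every cycle $D$ is given an orientation, and $v^+$ is the successor of $v$. We write $D[p,q]$ for the path from $p$ to $q$ along $D$, and $\overleftarrow{D}[q,p]$ for its reverse. A round bracket excludes the corresponding end, and $D[p,p]$ is a single vertex. A \textit{$D$-path} is a path with at least one edge whose ends, and no other vertices, lie on $D$. A cycle $D$ is \textit{maximal} if $X\cap D$ is not properly contained in $X\cap D'$ for any cycle $D'$.

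For $x\notin Y$, an \textit{$(x,Y)$-fan} is a family of paths from $x$ to $Y$ that meet $Y$ only in their ends and pairwise share only $x$. Let $\lambda(x,Y)$ be the largest size of such a fan. It is nondecreasing in $Y$. By Menger's theorem,
\begin{equation}\label{menger}
\lambda(x,Y)=\min\{|N(K)|: K\text{ is connected},\ x\in K,\ K\cap Y=\emptyset\}.
\end{equation}
A \textit{piece} is a connected set $K$ such that $|N(K)|=\lambda(x,D)$ for some $x\in K\cap X$ and some maximal cycle $D$ disjoint from $K$. (If $X=V(G)$, every component of $G-D$ contains a piece, and a cycle is extended to a maximal one without losing vertices. The next lemma deals with the loss of vertices outside $X$.)

\begin{lem}\label{extend}
For every cycle $D$ meeting $X$, there is a maximal cycle $D^*\supseteq X\cap D$ such that each vertex of $X\sm D^*$ lies in a piece disjoint from $D$.
\end{lem}

\begin{proof}
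Call a subpath $D[p,q]$ \textit{replaceable} if it has no internal vertex in $X$, while some $D$-path from $p$ to $q$ has one. Suppose that there is such a subpath. Take a shortest one and replace it by that $D$-path. The new cycle $D'$ satisfies $X\cap D\subsetneq X\cap D'$. We claim that
\begin{equation}\label{mono}
\lambda(x,D'\cup Y)\ge\lambda(x,D\cup Y)\quad\text{for all } Y\subseteq V(G)\text{ and } x\in X\sm(D'\cup Y).
\end{equation}
Consider an $(x,D\cup Y)$-fan. If one of its paths ends in $D(p,q)$, then no other path ends in $D[p,q]$, since $D[p,q]$ is shortest. So we can prolong that path along $D$ to $p$. Stopping all paths at their first vertex in $D'\cup Y$ gives (\ref{mono}).

Repeat the replacement until we reach a cycle $D''$ with no replaceable subpath. Let $D^*$ be a maximal cycle containing $X\cap D''$, and let $x\in X\sm D^*$. In an $(x,D''\cup D^*)$-fan, prolong each path that ends in $D''\sm X$ backwards along $D''$ to the nearest vertex of $X$. The paths still share only $x$, since $D''$ has no replaceable subpath, and they now all end in $D^*$. Together with (\ref{mono}), this gives
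$$\lambda(x,D^*)\ge\lambda(x,D''\cup D^*)\ge\lambda(x,D\cup D^*)\ge\lambda(x,D^*).$$
So a set attaining the minimum in (\ref{menger}) for $Y=D\cup D^*$ is the required piece.
\end{proof}

For the rest of this section, suppose that $X$ is tough and not cyclable. Then $\kappa\ge2$, so some maximal cycle contains two nonadjacent vertices of $X$. By (\ref{menger}) some piece is disjoint from this cycle, and it has at least two neighbors because $\kappa\ge2$. Hence
$$s=\max\{|N(K)|:K\text{ is a piece}\}\ge2.$$
Choose a piece $K_0$ with $|N(K_0)|=s$ so that
\begin{center}
$N(K_0)\subseteq J$ if possible.
\end{center}
Let $C$ be a maximal cycle disjoint from $K_0$, and let $x_0\in K_0\cap X$ satisfy $\lambda(x_0,C)=s$. Let $H$ be the component of $G-C$ containing $K_0$. In an $(x_0,C)$-fan of size $s$, each path contains exactly one vertex of $N(K_0)$, so $N(K_0)$ lies on the fan. Two vertices of $N(H)$ are \textit{compatible} if they are the ends of a $C$-path through $x_0$. The ends of a fan are pairwise compatible.

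\begin{lem}\label{fan}
Let $U$ be the set of ends of an $(x_0,C)$-fan of size $s$, and let $v\in N(H)\sm U$. Then $v$ is incompatible with at most one vertex $u\in U$. If there is such a vertex $u$, then $u\notin N(K_0)$, and $(U\sm\{u\})\cup\{v\}$ is also the set of ends of an $(x_0,C)$-fan.
\end{lem}

\begin{proof}
Take a path $P$ from $v$ to a vertex $z\in H$ of the fan such that the interior of $P$ lies in $H$ and avoids the fan. If $z=x_0$, then $v$ is compatible with all of $U$. Otherwise $z$ lies on a single path $Q$ of the fan, with end $u$ say, and we can reroute $Q$ along $P$ to $v$. So $v$ is compatible with all of $U\sm\{u\}$. If $u\in N(K_0)$, then $z\in K_0$, and so $P-z$ meets $N(K_0)$. This is impossible, since $N(K_0)$ lies on the fan.
\end{proof}

Take an $(x_0,C)$-fan with ends $u_1,\dots,u_s$ in this order on $C$. The indices $1,\dots,s$ are read cyclically, so that $u_{s+1}=u_1$. Let $u_i'$ be the first vertex of $N(H)$ after $u_i$. If $u_i'$ is incompatible with $u_i$, then Lemma \ref{fan} lets us replace $u_i$ by $u_i'$, which is closer to $u_{i+1}$. Doing this as long as possible for $i=1,\dots,s$ in turn, we may assume that $u_i$ and $u_i'$ are compatible for all $i$. Put $U=\{u_1,\dots,u_s\}$, and let $w_i$ be the vertex of $N(K_0)$ on the path ending at $u_i$. Then $w_i=u_i$ or $w_i\in H\sm K_0$.

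Two disjoint subsets of $C$ are \textit{linked} if a $C$-path joins them. For $A\subseteq C\sm N(H)$, let $\wh A$ be the union of $A$ and all components of $G-C$ that have a neighbor in $A$. The \textit{trace} of a set $K$ is $K\cap C$. We use the following facts, of which (a) and (b) are immediate.
\begin{enumerate}[(a)]
\item $\wh A$ is remote from $H$. If $A$ and $B$ are disjoint and not linked, then $\wh A$ and $\wh B$ are remote.
\item A connected set with nonempty trace contained in $A$ is a subset of $\wh A$. If the trace of a connected set is contained in a union of disjoint sets, no two of which are linked, then it is contained in one of them.
\item Every cycle through $x_0$ is disjoint from some piece that meets $X\cap C$.
\end{enumerate}
For (c), note that the cycle $D^*$ of Lemma \ref{extend} contains $x_0$, and so misses a vertex of $X\cap C$ by the maximality of $C$.

When we describe a cycle, $\via{H}$ stands for a $C$-path through $x_0$ between two compatible vertices, and $\sim$ stands for a $C$-path between two vertices that have been stated to be linked.

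By (c), applied to the cycle $C[u_i',u_i]\via{H}u_i'$, some piece has a nonempty trace in $C(u_i,u_i')$. Let $y_i$ be the first vertex of $C(u_i,u_i')$ such that
$$A_i=C(u_i,y_i]$$
contains the nonempty trace of a piece, and let $K_i$ be such a piece. Then $K_i\subseteq\wh A_i$, and every piece with nonempty trace in $A_i$ contains $y_i$.

\begin{lem}\label{remote}
No two of $A_1,\dots,A_s$ are linked. Consequently $H,\wh A_1,\dots,\wh A_s$ are pairwise remote, so are $K_0,K_1,\dots,K_s$, and $\kappa\le s\le\alpha-1$.
\end{lem}

\begin{proof}
Suppose that $A_a$ and $A_b$ are linked. Let $p$ be the first vertex of $A_a$ linked to $A_b$, say to $q\in A_b$. The cycle $C[p,u_b]\via{H}\Cb[u_a,q]\sim p$ contains all of $C$ except $C(u_a,p)$ and $C(u_b,q)$. These two sets are not linked. By (b) and (c), one of them contains the nonempty trace of a piece, contrary to the choice of $y_a$ and $y_b$. The remaining assertions follow from (a) and from the fact that $N(K_0)$ separates $K_0$ from $K_1$.
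\end{proof}

\section{Proof of Theorem \ref{tough}}

Suppose that $X$ satisfies the hypothesis and is not cyclable. We keep the notation of Section \ref{lemmas}. Since $s\ge\kappa$, we have
\begin{equation}\label{hyp}
\sigma_{s+1}>|J|+s(s-1).
\end{equation}
Moreover, by Lemma \ref{count} (ii) with $l=s+1$, there are no $s+2$ pairwise remote pieces.

An \textit{index} is an element of $\{1,\dots,s\}$. For distinct indices $a,b$, we write $(a,b)=\{a+1,\dots,b-1\}$ in the cyclic order, and we define $(a,b]$ and $[a,b]$ similarly. For each index $i$, put
$$T_i=C(u_i,u_{i+1}),\qquad R_i=\wh A_i\cup T_i,\qquad R_i^*=R_i\cup\{u_{i+1},w_{i+1}\}.$$
Each $R_i$ is connected, and $K_0,R_1^*,\dots,R_s^*$ are pairwise disjoint.

Let $W$ be the set of vertices of $C\sm(N(H)\cup A_1\cup\dots\cup A_s)$ that are linked to no $A_i$. For $v\in T_i\sm A_i$, let $v^*$ be the first vertex of $C(v,u_{i+1}]$ outside $W$. Then $v^*\in N(H)$, or $v^*$ is linked to some $A_b$.

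A cycle is \textit{full} if it contains $x_0$, all of $C\sm(W\cup A_1\cup\dots\cup A_s)$ and, for each index $i$, either $y_i$ or all of $X\cap A_i$.

\begin{Claim}\label{full}
There is no full cycle.
\end{Claim}

\begin{proof}
Suppose that $D$ is full. By (c), some piece $K$ avoids $D$ and meets $X\cap C$. By (b) and Lemma \ref{remote}, its trace lies in $W$ or in a single $A_i$. In the first case $K\subseteq\wh W$, so $K,K_0,\dots,K_s$ are $s+2$ pairwise remote pieces. In the second case $K$ contains both $y_i$ and a vertex of $X\cap A_i$, so $D$ is not full.
\end{proof}

\begin{Claim}\label{tight}
For every index $i$,
\begin{equation}\label{basic}
\delta(K_0)\le\|K_0\cup\{w_i\}\|+s-1\quad\text{and}\quad\delta(K_i)\le\|R_i^*\|+s-1.
\end{equation}
If the second inequality is an equality, then $K_i=R_i$, $|N(K_i)|=s$, $K_i$ is flexible, and $u_{i+1}=w_{i+1}$.
\end{Claim}

\begin{proof}
\textit{Case 1: $N(K_0)\subseteq J$.} Every $w_i$ lies in $J$, so (\ref{basic}) follows from Lemma \ref{degree} (ii). In the case of equality, $\delta(K_i)=\|K_i\|+s$ and $R_i^*\sm(K_i\cup\{w_{i+1}\})\subseteq I$. By Lemma \ref{degree}, $K_i$ is flexible and $N(K_i)$ consists of $s$ vertices of $J$. As $R_i$ is connected, we get $K_i=R_i$. Then $u_{i+1}\in N(K_i)\subseteq J$, and so $u_{i+1}=w_{i+1}$.

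\textit{Case 2: $N(K_0)\not\subseteq J$.} By Lemma \ref{degree} and the choice of $K_0$, every piece $K$ satisfies $\delta(K)\le\|K\|+s-1$. This gives (\ref{basic}). By (\ref{hyp}) and Lemma \ref{count} (i), each vertex of $I$ lies in at least two of the sets $K_i\cup N(K_i)$, $0\le i\le s$. Hence Lemma \ref{remote} gives
$$H\cup\wh A_1\cup\dots\cup\wh A_s\subseteq J.$$
In the case of equality, therefore, $\delta(K_i)=|K_i|+s-1$ and $R_i^*\sm K_i\subseteq I$. It follows that $K_i=\wh A_i$, that $w_{i+1}\notin H$, and that the path $C(y_i,u_{i+1}]$ is a single vertex. So $w_{i+1}=u_{i+1}$ and $K_i=R_i$. Lemma \ref{degree} (iii) gives the rest.
\end{proof}

Call an index $j$ \textit{tight} if $\delta(K_j)=\|R_j^*\|+s-1$. If no index is tight, then
\begin{equation}\label{notight}
\sum_{i=0}^s\delta(K_i)\le|J|+s+s(s-2)=|J|+s(s-1),
\end{equation}
contrary to (\ref{hyp}). So a tight index exists.

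Let $j$ be tight. Then $A_j=T_j$ and $K_j=\wh A_j$. Thus $N(K_j)$ is the set of vertices of $C\sm A_j$ linked to $A_j$, and it contains $u_j$ and $u_{j+1}$. We write $\via{K_j}$ for a path between two vertices of $N(K_j)$ that has its interior in $K_j$ and contains $y_j$ or all of $X\cap K_j$. Since $u_{j+1}\in N(K_0)$, Lemma \ref{fan} shows that $u_{j+1}$ is compatible with every other vertex of $N(H)$.

\begin{Claim}\label{twin}
$N(K_j)=U$ for every tight index $j$, and $N(H)=U$.
\end{Claim}

\begin{proof}
Let $j$ be tight. We first treat $(L,L')=(K_j,H)$ and then $(L,L')=(H,K_j)$. Both times we will know that $U\subseteq N(L')$.

Suppose that $N(L)$ meets some $T_h$, and let $v$ be the last vertex of $N(L)$ in $T_h$. Then $h\ne j$ and $v\notin A_h$. If $v^*\notin N(L')$, then $v^*\in T_h$, and $v^*\notin N(L)$ by the choice of $v$. In that case $v^*$ is linked to a vertex $q\in A_b$ with $b\ne j$. Consider the cycle
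$$\begin{array}{ll}
C[u_{j+1},v]\via{L}\Cb[u_j,v^*]\via{L'}u_{j+1}&\text{if }v^*\in N(L'),\\[1mm]
C[u_{j+1},v]\via{L}\Cb[u_j,q]\sim C[v^*,u_b]\via{L'}u_{j+1}&\text{if }v^*\notin N(L')\text{ and }b\in(h,j),\\[1mm]
C[q,v]\via{L}C[u_{j+1},u_b]\via{L'}\Cb[u_j,v^*]\sim q&\text{if }v^*\notin N(L')\text{ and }b\in(j,h].
\end{array}$$
It is full, provided that the required path through $H$ exists.

For $L=K_j$ that path exists, because its ends lie in $U$ or one of them is $u_{j+1}$. Hence $N(K_j)\subseteq U$, and equality holds as $|N(K_j)|=s$.

Now let $L=H$. By Claim \ref{full}, $v$ is incompatible with $u_j$. This holds for every tight $j$. So by Lemma \ref{fan}, $j$ is the only tight index, $u_j\ne w_j$, and $v$ is compatible with all of $U\sm\{u_j\}$. If $v^*\ne u_{h+1}$, then, with $q$ and $b$ as above, $C[q,v]\via{H}\Cb[u_b,v^*]\sim q$ is full. So $v^*=u_{h+1}$. If $h+1\ne j$, then $C[u_{h+1},v]\via{H}u_{h+1}$ is full. So $h+1=j$. We show that
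\begin{equation}\label{two}
\delta(K_h)\le\|R_h^*\|+s-3.
\end{equation}
The path $C(y_h,u_j]$ contains $v$ and $u_j$, so $y_h^+\ne u_j$. The vertices $y_h^+,u_j,w_j$ and the rest of this path lie in $R_h^*\sm K_h$.

In Case 1 of Claim \ref{tight}, we have $w_j\in J$ and $u_j\in N(K_j)\subseteq J$. Also, if $\delta(K_h)=\|K_h\|+s$, then $y_h^+\in N(K_h)\subseteq J$. In Case 2, we have $w_j\in H\subseteq J$, the path $C(y_h,u_j]$ meets $J$, and $\delta(K_h)\le\|K_h\|+s-1$. So (\ref{two}) holds in both cases. As $j$ is the only tight index, (\ref{notight}) follows again, a contradiction.
\end{proof}

Let $a$ and $h$ be distinct indices. An \textit{$a$-path from $R_h$} is a path from a vertex of $R_h$ to $u_{a+1}$ which contains $C[y_a,u_{a+1}]\sm W$ and has no internal vertex in $H\cup U\cup\bigcup_{i\ne a}R_i$. We write $h\to a$ if such a path exists. For example, if $v\in T_h$ is linked to $p\in A_a$, then $v\sim C[p,u_{a+1}]$ is an $a$-path from $R_h$.

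\begin{Claim}\label{arrow}
Suppose that $h\to a$.
\begin{enumerate}[{\upshape (i)}]
\item For some $c\in(h,a]$ there is a $c$-path $P$ starting at a vertex $v\in T_h\sm A_h$ such that $C(v,u_{h+1})\subseteq W$ and no vertex of $C(v,u_{h+1}]$ is linked to $A_h$.
\item No index in $[a,h]$ is tight.
\end{enumerate}
\end{Claim}

\begin{proof}
(i) Suppose that a $c$-path $P$ with $c\ne h$ starts at $v\in\wh A_h$. Let $P'$ be a path in $\wh A_h$ from $y_h$ to $v$. Then $P\,C[u_{c+1},u_h]\via{H}\Cb[u_c,y_h]\,P'$ is full. Hence every $c$-path from $R_h$ starts in $T_h\sm A_h$.

Among all $c$-paths from $R_h$ with $c\in(h,a]$, choose $P$ so that its first vertex $v$ is as close to $u_{h+1}$ as possible. If $v^*$ is linked to $q\in A_b$ with $b\in(c,h]$, then
$$C[q,v]\,P\,C[u_{c+1},u_b]\via{H}\Cb[u_c,v^*]\sim q$$
is full. In particular, $v^*$ is not linked to $A_h$. If $v^*\ne u_{h+1}$, then $v^*\notin N(H)$ by Claim \ref{twin}. So $v^*$ is linked to some $A_b$ with $b\in(h,c]$, contrary to the choice of $v$. Thus $v^*=u_{h+1}$, and (i) follows.

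(ii) The index $h$ is not tight, since $T_h\ne A_h$. An $a$-path from $R_h$ reaches $y_a\in K_a$ before meeting $U$, so $a$ is not tight by Claim \ref{twin}. If $j\in(a,h)$ is tight, then $j\in(c,h)$, and
$$C[u_{j+1},v]\,P\,C[u_{c+1},u_j]\via{K_j}C[u_{h+1},u_c]\via{H}u_{j+1}$$
is full.
\end{proof}

\begin{Claim}\label{exists}
There are indices $h$ and $a$ with $h\to a$.
\end{Claim}

\begin{proof}
Suppose not. Then $A_b$ is not linked to $T_i$ for $b\ne i$. By Claim \ref{twin}, $H$ is a component of $G-U$. Since $X$ is tough, two of the sets $R_i$ lie in the same component of $G-U$. Hence some $C$-path $Q$ goes from $v\in T_h$ to $z\in T_a$ with $h\ne a$. By our assumption, $Q$ avoids $\wh A_1\cup\dots\cup\wh A_s$, and it clearly avoids $H$.

If $v^*=u_{h+1}$ and $z^*=u_{a+1}$, then $C[u_{a+1},v]\,Q\,\Cb[z,u_{h+1}]\via{H}u_{a+1}$ is full. By symmetry we may therefore assume that $z^*\in T_a$. Then $z^*$ is linked to some $p\in A_a$, and $Q\,\Cb[z,p]\sim C[z^*,u_{a+1}]$ is an $a$-path from $R_h$, a contradiction.
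\end{proof}

Choose an index $h$ such that $h\to a$ for some $a$, and a tight index $j_0$, so that $|(h,j_0)|$ is as small as possible. If $i\to h$, then $i\notin[h,j_0]$ by this choice and Claim \ref{arrow} (ii). So $j_0\in(h,i)$, which contradicts Claim \ref{arrow} (ii). Therefore
\begin{equation}\label{noarrow}
\text{there is no index $i$ with $i\to h$.}
\end{equation}
Let $\gamma$ be the number of tight indices, and let $U^*=\{u_j,u_{j+1}:j\text{ is tight}\}$. Since $1\le\gamma<s$, we have $|U^*|\ge\gamma+1$. Put
\begin{align*}
Y&=V(G)\sm\Big(H\cup U\cup\bigcup_{i\ne h}R_i\Big),\\
Z&=\wh A_h\cup\{z\in C(y_h,u_{h+1}):z^+\text{ is linked to }A_h\}.
\end{align*}

\begin{Claim}\label{heads}
All neighbors of a vertex $z\in Z$ lie in $Y\cup(U\sm U^*)$.
\end{Claim}

\begin{proof}
Take $c$, $P$ and $v$ from Claim \ref{arrow} (i). There is a path $P_z$ in $R_h\sm C(v,u_{h+1})$ from $z$ to $v$ that contains $C[y_h,v]$. Indeed, if $z\in\wh A_h$, go to $y_h$ inside $\wh A_h$ and then follow $C$. Otherwise $z^+$ is linked to some $p\in A_h$. Then $z^+\in C(y_h,v]$ by Claim \ref{arrow} (i), and we take $P_z=\Cb[z,p]\sim C[z^+,v]$.

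The vertex $z$ has no neighbor in $H$, since $N(H)=U$. A neighbor in $R_i$ with $i\ne h$, followed by $P_z\,C[v,u_{h+1}]$, would give $i\to h$, contrary to (\ref{noarrow}).

Let $j$ be tight. Since $h\to c$, Claim \ref{arrow} (ii) gives $j\in(h,c)$. Hence
$$P_z\,P\,C[u_{c+1},u_h]\qquad\text{and}\qquad C[u_{j+1},u_c]\via{K_j}C[u_{h+1},u_j]$$
are disjoint paths. The first has ends $z$ and $u_h$, and the second has ends $u_{j+1}$ and $u_j$. If $z$ is adjacent to one end of the second path, join its other end to $u_h$ through $H$. This yields a full cycle. So $z$ has no neighbor in $U^*$.
\end{proof}

\begin{Claim}\label{special}
Some $x\in Z\cap X$ has at most $\|Y\|$ neighbors in $Y$.
\end{Claim}

\begin{proof}
Any vertex of $Z\cap I$ will do, so assume that $Z\subseteq J$. Take $x\in K_h\cap X$. Then $x\in\wh A_h\subseteq J$, and the neighbors of $x$ in $Y$ lie in $R_h$.

Let $z\in R_h\cap I$ be a neighbor of $x$. Since $z\notin Z$, we have $z\in C(y_h,u_{h+1})$, and $z^+$ is not adjacent to $x$. Also $z^+\in J$ and $z^+\ne x$. The vertices $z^+$ are distinct, and all but at most one of them (namely $u_{h+1}$) lie in $R_h$. So $x$ has at most $(\|R_h\|-1)+1\le\|Y\|$ neighbors in $R_h$.
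\end{proof}

Let $x$ be as in Claim \ref{special}. By Claim \ref{heads}, $d_G(x)\le\|Y\|+s-\gamma-1$, and $\{x\}$ is remote from $K_0$ and from each $K_i$ with $i\ne h$. The sets $Y$, $K_0\cup\{w_{h+1}\}$ and $R_i^*$ $(i\ne h)$ are pairwise disjoint. Hence (\ref{basic}) gives
\begin{align*}
\sigma_{s+1}&\le d_G(x)+\delta(K_0)+\sum_{1\le i\le s,\ i\ne h}\delta(K_i)\\
&\le|J|+(s-\gamma-1)+(s-1)+(s-1)(s-2)+\gamma\\
&=|J|+s(s-1).
\end{align*}
This contradicts (\ref{hyp}) and proves Theorem \ref{tough}. \qed

\section{Proofs of Theorems \ref{otatype} and \ref{main}}

Fix a set $S$ of size $\kappa$ and a partition of $V(G)\sm S$ into remote sets $V_1$ and $V_2$, both meeting $X$. Recall that $m=|J|+\kappa$.

\begin{proof}[Proof of Theorem \ref{otatype}]
By Theorem \ref{tough}, it suffices to show that $X$ is tough. Suppose that $G-U$ has more than $\max\{1,s\}$ components meeting $X$, where $s=|U|$. Then $s\ge\kappa$. By Lemma \ref{count} (ii), there are exactly $s+1$ such components $K_0,\dots,K_s$. As $\alpha>s$, one of them meets $I$.

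Call $K_i$ \textit{heavy} if $\delta(K_i)=\|K_i\|+s$. By Lemmas \ref{degree} (ii) and \ref{count} (i), some $K_i$ is heavy. A heavy component has $N(K_i)=U\subseteq J$ by Lemma \ref{degree}. Hence $\sum_i\|K_i\|\le|J|-s$. If at most $\kappa$ components are heavy, then
$$\sigma_{s+1}\le|J|-s+(s+1)(s-1)+\kappa<m+s(s-1),$$
a contradiction.

So some heavy component avoids $S$, and we may assume that it lies in $V_1$. Then $U\cap V_2=\emptyset$. Thus a component $K$ of $G[V_2]$ meeting $X$ lies in some $K_i$. By Lemma \ref{degree} (ii), $\delta(K_i)\le\delta(K)\le\|K_i\|+\kappa$. Therefore $\sigma_{s+1}\le|J|-s+\kappa+s^2=m+s(s-1)$, again a contradiction.
\end{proof}

Let $k\le l\le\alpha-1$, and put $q=\lceil\sigma_{k+1}/(k+1)\rceil$. In an independent subset of $X$ of size $l+1$, the $k+1$ smallest degrees add up to at least $\sigma_{k+1}$. So each of the remaining degrees is at least $q$, and
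\begin{equation}\label{sort}
\sigma_{l+1}\ge\sigma_{k+1}+(l-k)q.
\end{equation}

The next lemma covers the large values of $\alpha$. It contains Theorem \ref{known} (v), which is its case $X=V(G)$, $\alpha-1\le n-\alpha$.

\begin{lem}\label{large}
If $X$ is not cyclable and $1\le k\le\kappa$, then $\sigma_{k+1}\le m+(k-1)\min\{\alpha-1,|J|\}$.
\end{lem}

\begin{proof}
By Theorem \ref{otatype}, $\alpha>\kappa$.

\textit{Case 1: $k=1$ or $\alpha>|J|$.} We need $\sigma_{k+1}\le k|J|+\kappa$. Every vertex of $I$ has degree at most $|J|$. If $I$ meets both $V_1$ and $V_2$, then two vertices of $I$, one from each, have degree sum at most $|J|+\kappa$, and we add any $k-1$ others.

So assume that $V_2\subseteq J$. Then $I\cap V_1$ has at least $\alpha-\kappa\ge1$ vertices, each of degree at most $|J|-|V_2|$. If $|I\cap V_1|\ge k$, take $k$ of them and a vertex of $X\cap V_2$, whose degree is less than $|V_2|+\kappa$. Otherwise $k\ge2$, so $\alpha>|J|$. Then any $k+1$ vertices of $I$ that include $I\cap V_1$ have degree sum at most $(k+1)|J|-(\alpha-\kappa)<k|J|+\kappa$.

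\textit{Case 2: $k\ge2$ and $\alpha\le|J|$.} Put $a=\alpha-1$, and suppose that
\begin{equation}\label{opp}
\sigma_{k+1}>m+(k-1)a=n+\kappa+(k-2)a-1.
\end{equation}
For some $s$ with $\kappa\le s\le a$, there are pairwise remote connected sets $K_0,\dots,K_s$ meeting $X$ such that $|N(K_i)|\le s$ for all $i$ and $B=V(G)\sm\bigcup_iK_i$ has at least $s$ vertices. If $X$ is tough, this follows from Lemma \ref{remote}, since $N(K_0)\subseteq B$. Otherwise take components of $G-U$, where $U$ violates toughness and $s=|U|$. Put $e_i=|K_i|-1$. Then
$$\delta(K_i)\le e_i+|N(K_i)|\qquad\text{and}\qquad\sum_{i=0}^se_i=n-|B|-s-1.$$

Suppose that $s\ge\kappa+k-1$. Then at least $k$ of the sets avoid $S$, and each of these lies in $V_1$ or in $V_2$. If, after relabeling, $K_0\subseteq V_1$ and $K_1\subseteq V_2$, then $|N(K_0)|+|N(K_1)|\le|B|+\kappa$. Hence
$$\sigma_{k+1}\le\sum_{i=0}^k\delta(K_i)\le n+\kappa+(k-2)s-1.$$
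Otherwise we may assume that $K_1,\dots,K_k\subseteq V_1$ and that no $K_i$ is contained in $V_2$. A vertex $y\in X\cap V_2$ then has degree at most $|B\cap V_2|+e_0+\sum_{i>k}e_i+\kappa-1$, while $|N(K_1)|\le|B\sm V_2|$. Hence
$$\sigma_{k+1}\le d_G(y)+\sum_{i=1}^k\delta(K_i)\le n+\kappa+(k-2)s-2.$$
Both bounds contradict (\ref{opp}).

Thus $s\le\kappa+k-2$, and
$$\sigma_{k+1}\le n-|B|-s-1+(k+1)s\le n+(k-1)s-1\le n+\kappa+(k-2)(s+1)-1.$$
By (\ref{opp}), $s=a$. So $m>a+\kappa\ge2a-k+2$, and (\ref{opp}) gives $\sigma_{k+1}>(k+1)(a-1)$. Therefore $q\ge a$ in (\ref{sort}), and
$$\sigma_{l+1}>m+(l-1)a\ge m+l(l-1)\quad\text{for }\kappa\le l\le a.$$
This contradicts Theorem \ref{otatype}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (ii) was proved in Section \ref{best}. For (i), suppose that $X$ is not cyclable. We show that $\sigma_{k+1}\le f_k$.

If $3\alpha>n+\kappa+2$ and $k\ge1$, this is Lemma \ref{large}. If $3\alpha>n+\kappa+2$ and $k=0$, the same lemma gives $2\sigma_1\le\sigma_2\le m$.

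Now let $3\alpha\le n+\kappa+2$. Write $\sigma_{k+1}=(k+1)q-r$ with $0\le r\le k$. By Theorem \ref{otatype} and (\ref{sort}), some $l$ with $\kappa\le l\le\alpha-1$ satisfies
\begin{equation}\label{convex}
m+l(l-1)\ge(l+1)q-r.
\end{equation}
The left side minus the right side is a convex function of $l$. So (\ref{convex}) holds for $l=\kappa$ or for $l=\alpha-1$. For this value of $l$, the $i$th term of $g_k(l)$ is at least $q-1$ if $0\le i<r$, and at least $q$ if $r\le i\le k$. Hence $f_k\ge g_k(l)\ge(k+1)q-r=\sigma_{k+1}$.
\end{proof}

\end{document}
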